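\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\RR}{\textsc{RoundRobin}}

\title{Minimizing Completion Times for Bernoulli Jobs\\ via Round Robin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider scheduling $n$ jobs with Bernoulli processing times on $m$ identical machines so as to minimize the expected total completion time. Gupta, Moseley, and Zhou proved that an efficiently computable list schedule comes within a factor $\widetilde O(\sqrt m)$ of the best adaptive policy.

We give a short, self-contained proof of their theorem, and it yields the stronger ratio $O(\log n)$ for every $m$. By a lower bound of Hwang, this ratio is optimal for list schedules. The analysis consists of one volume comparison and one symmetry argument, and needs no concentration inequality or martingale.
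\end{abstract}

\section{Introduction}

Suppose that $n$ jobs must be run without preemption on $m$ identical machines, and we want the sum of their completion times to be small. When the sizes are known, running the shortest jobs first is optimal~\cite{BCS74}. In the stochastic problem only their distributions are known, and we minimize the expectation of the sum. This paper is about \emph{Bernoulli jobs}. Job $j$ has a size parameter $s_j\ge0$ and an independent coin $\xi_j\in\{0,1\}$ that comes up heads ($\xi_j=1$) with probability $p_j$. Its size is $X_j=s_j\xi_j$, and the coin is revealed when the job starts.

An \emph{adaptive policy} starts the jobs one at a time, each on a machine that is free at that moment. It may idle and randomize, and every decision may depend on the coins revealed so far. A \emph{list schedule} fixes an order of the jobs in advance and always gives the next job to the first free machine. We call it \emph{$\alpha$-approximate} if its expected total completion time is at most $\alpha$ times that of the best adaptive policy.

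Most guarantees in stochastic scheduling grow with the squared coefficient of variation of the sizes~\cite{MSU99,SSU16}, which is unbounded for Bernoulli jobs. Im, Moseley, and Pruhs~\cite{IMP15} avoided this dependence with a list schedule of ratio $O(\log^2n+m\log n)$. For Bernoulli jobs, Gupta, Moseley, and Zhou~\cite{GMZ23} improved the ratio to $\widetilde O(\sqrt m)$, where $\widetilde O$ hides powers of $\log n$. Their analysis is intricate: it tracks the number of usable machines with Chernoff bounds, divides the jobs into three kinds, and treats the last kind with a martingale. This leads us to ask:
\begin{quote}
\emph{Is there a direct reason why a fixed list can compete with an adaptive policy, and must the ratio depend on $m$ at all?}
\end{quote}

\subsection{Our Results}

We give a direct argument, and the number of machines drops out of it.

\begin{theorem}[Main Theorem]\label{thm:main}
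There is a deterministic polynomial-time algorithm that, given $n\ge2$ Bernoulli jobs and any number of machines, outputs an $O(\log n)$-approximate list schedule.
\end{theorem}

Since $O(\log n)$ is $\widetilde O(\sqrt m)$, this contains the main theorem of~\cite{GMZ23}. Hwang~\cite[Theorem~1.5]{Hwa26} gave instances on two machines where every list schedule loses a factor $\Omega(\log n)$. The worst-case gap between list schedules and adaptive policies for Bernoulli jobs is therefore $\Theta(\log n)$. The proof of Theorem~\ref{thm:main} uses no outside results.

\subsection{Technical Overview}

After rounding, there are $L=O(\log n)$ size parameters. Group the jobs into classes by size parameter, and rank each class so that rank $1$ has the largest probability. Some optimal policy works through every class from the highest rank down, so its only freedom is in how it interleaves the classes. Our list interleaves them in round-robin fashion, aligned so that all classes end together.

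Let $T$ be the time at which the optimum has $r$ jobs left to start. We compare the two schedules on the jobs of rank at least $2r$, all of which the optimum has started by then. A job longer than $T$ is \emph{big} and clogs its machine; say that $u$ machines remain unclogged. The danger is that the optimum has run a volume $V$ of small jobs underneath a big job $j$, while our list must push this volume through the unclogged machines. This delays us by $V/u$, and $u$ can be as small as $1$.

The key observation is that the class of $j$ gives a lower bound on $u$. It contains $r-1$ jobs with ranks strictly between $r$ and $2r$, and the optimum has started these too. Each one that comes up heads is big and needs a further machine of its own. So if $H$ of them come up heads, then $u\ge1+H$. Their probabilities are at least $p_j$, and the optimum commits to $V$ before it sees their coins or that of $j$. The expected delay is thus at most
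\[
\EE[V]\cdot\EE\Big[\frac{\xi_j}{1+H}\Big]\le\frac{\EE[V]}{r}.
\]
Only $O(rL)$ of our jobs suffer this delay, and the optimum pays for $V$ in the starting time of $j$. Hence we lose a factor $O(L)$.

\subsection{Comparison to prior work}

Our framework comes from~\cite{GMZ23}. The ordering of the optimal policy within a class, the postponement of the most probable jobs of every class, free times, clogged machines, and the idea of charging volume under big jobs to the optimum are all theirs. Our batches are essentially their batches, although the order inside a batch plays no role for us. Batching appears earlier in~\cite{IMP15}.

The new step is the inequality $u\ge1+H$, together with the independence of $H$ and $V$. In~\cite{GMZ23}, machines are counted up to an additive error $O(\sqrt m\log n)$, and this error becomes the approximation ratio when $u=1$. The new step replaces all of Sections 4.2--4.6 of that paper. We also reprove their exchange lemma, using concavity in place of an explicit transformation of decision trees. Our rounding step follows~\cite{GMZ23}, with the shorter estimate for very large jobs found in~\cite[Theorem~3.1]{Hwa26}.

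\subsection{Related Work}

Antoniadis, Hoeksma, Schewior, and Uetz~\cite{AHSU25} gave a PTAS for a constant number of size parameters, and an $O(\log n)$-approximation in quasi-polynomial time in general. Hwang~\cite{Hwa26} gave a quasi-polynomial-time approximation scheme and a polynomial-time $m$-approximation. All of these policies choose their order adaptively, so none of them implies the theorem of~\cite{GMZ23}. To our knowledge, no polynomial-time algorithm was known to have a polylogarithmic ratio for all $m$. On the negative side, lists that score each job by its own distribution alone have unbounded ratio~\cite{EFMM19}, and computing the optimal cost is \#P-hard~\cite{MPUZ26,Hwa26}.

\section{Subset Selection}\label{sec:subset}

In this section we find a fixed set of jobs that an optimal policy is sure to have started when $r$ jobs remain. Let $S_j$ denote the starting time of job $j$, and let $W=\sum_j\EE X_j$. The objective equals $W+\EE\sum_jS_j$. We write $\opt$ for the optimal value of $\EE\sum_jS_j$, so the best policy costs $W+\opt$.

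\emph{List scheduling} takes the jobs in a given order and appends each to a least loaded machine, breaking ties by machine index. The least load is called the \emph{free time}. It is the starting time of the next job, and it never decreases. We need one standard fact (compare~\cite[Lemmas~2.1 and~4.2]{Hwa26}).

\begin{lemma}\label{lem:list}
Suppose that a feasible schedule starts jobs of sizes $y_1,\dots,y_n$, in this order, at times $t_1\le\dots\le t_n$. Let $c\ge1$ and $\delta\ge0$, and let $0\le x_i\le cy_i+\delta$ for all $i$. Then list scheduling the sizes $x_1,\dots,x_n$ starts each job $j$ by time $ct_j+(j-1)\delta$.
\end{lemma}

\begin{proof}
The given schedule has a free machine for $j$, so at most $m-1$ jobs $i<j$ have $t_i+y_i>t_j$. By induction, the list schedule finishes every other job $i<j$ by time $c(t_i+y_i)+i\delta\le ct_j+(j-1)\delta$. Some machine holds only such jobs, so it is free by then.
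\end{proof}

A \emph{decision tree} chooses each next job as a function of the coins seen so far, and list schedules the jobs in the resulting order. Once we fix the random bits of a policy, its choices of jobs form a decision tree. By Lemma~\ref{lem:list} with $c=1$ and $\delta=0$, this tree starts no job later than the policy does. So $\opt$ is attained by one of the finitely many decision trees.

A \emph{class} is the set of all jobs with a given size parameter. Sort each class by nonincreasing probability, breaking ties by index. The \emph{rank} of a job is its position $1,2,\dots$ in this order. The next statement is Lemma~2.2 of~\cite{GMZ23}, in the form given in~\cite[Lemma~2.4]{Hwa26}.

\begin{lemma}[Exchange]\label{lem:exchange}
Some optimal decision tree starts the jobs of each class in decreasing order of rank, for every outcome of the coins.
\end{lemma}

\begin{proof}
A \emph{state} consists of the machine loads and the set of unstarted jobs. The cost of a tree from a state is the expected total starting time of these jobs. Call a job \emph{optimal} in a state if some cheapest tree starts it next. We claim that if $b$ is optimal and $a$ is an unstarted job of the same class with $p_a\le p_b$, then $a$ is optimal too. Given the claim, in every state we can start an optimal job that has the highest rank among the unstarted jobs of its class. The resulting tree is optimal by backward induction.

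To prove the claim, replace $a$ and $b$ by two jobs of the same class with probabilities $x$ and $y$. Let $g(x,y)$ be the least cost of a tree that starts the job of probability $x$ next. Then:
\begin{itemize}
\item $g$ is affine in $x$, because $x$ only sets the probabilities of the two successor states.
\item $g$ is concave in $y$, because the cost of each fixed tree is affine in $y$.
\item $g(0,p)\le g(p,0)$, because moving a job of probability $0$ to the front delays no job.
\end{itemize}
Write $p=p_b$ and $p_a=\theta p$ with $\theta\in[0,1]$. The claim follows from
\[
g(\theta p,p)=\theta g(p,p)+(1-\theta)g(0,p)\le\theta g(p,p)+(1-\theta)g(p,0)\le g(p,\theta p).\qedhere
\]
\end{proof}

We fix such a tree and call it \emph{the optimum}. A job of rank greater than $r$ is followed by at least $r$ jobs of its own class. Hence
\begin{equation}\label{eq:subset}
\text{the first $n-r$ jobs of the optimum always include every job of rank greater than $r$.}
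\end{equation}

\section{The Algorithm}\label{sec:alg}

Our list takes one job from each class in turn, and a class joins in once its highest rank is reached.

\medskip
\hrule
\medskip
\noindent\RR: List the jobs in nonincreasing order of rank, breaking ties by index.
\medskip
\hrule
\medskip

\begin{theorem}\label{thm:rr}
On Bernoulli jobs with at most $L$ distinct size parameters, \RR{} is $28L$-approximate.
\end{theorem}

The following reduction, proved in Appendix~\ref{app:round}, makes $L$ logarithmic.

\begin{lemma}[Rounding]\label{lem:round}
Let $m\ge2$. In deterministic polynomial time, we can change the size parameters so that they take at most $3\log_2n+2$ values, and so that every $\alpha$-approximate list for the new instance is $(4\alpha+2)$-approximate for the original one.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m\ge2$, apply Lemma~\ref{lem:round}, run \RR{} on the new instance, and use Theorem~\ref{thm:rr}.

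If $m=1$, listing by nondecreasing $\EE X_j$ is optimal~\cite{Rot66}. Indeed, a tree decides which of two jobs $i,j$ goes first before it sees either coin. The expected delay that the first causes the second is thus at least $\min(\EE X_i,\EE X_j)$, and this list attains the bound for every pair.
\end{proof}

\section{Analysis of the \RR{} Algorithm}\label{sec:analysis}

We now prove Theorem~\ref{thm:rr}. We bound the time spent on one batch of the list for fixed coins (\S\ref{sec:batch}), take expectations (\S\ref{sec:coins}), and sum over the batches (\S\ref{sec:sum}).

From here on $r$ is a power of two, and sums over $r$ run over the powers of two in $[1,n]$. Let $J_r$ be the set of jobs of rank at least $2r$, which is a prefix of our list. Let $F_r$ be our free time after this prefix, so $F_r=0$ if $J_r$ is empty. The \emph{batch} $I_r=J_r\setminus J_{2r}$ takes our free time from $F_{2r}$ to $F_r$. For a set $A$ of jobs, write $\Vol(A)=\sum_{j\in A}X_j$.

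For the optimum, let $S_j^*$ be the starting time of job $j$. Let $T_i$ be the starting time of the $i$th job from the end, so that $T_1\ge\dots\ge T_n$. Let $V_{jr}$ be the volume of the jobs of $I_r$ that the optimum runs before $j$ on the same machine.

Finally, for $j\in J_r$, the \emph{witnesses} of $j$ are the $r-1$ jobs of its class with ranks $r+1,\dots,2r-1$. Let $H_{jr}$ be the number of them that come up heads.

\subsection{Bounding the delay of a batch}\label{sec:batch}

\begin{lemma}\label{lem:batch}
For every $r\le n$ and every outcome of the coins,
\[
F_r-F_{2r}\le3T_r+\sum_{j\in J_r}V_{jr}\cdot\frac{\xi_j}{1+H_{jr}}.
\]
\end{lemma}

\begin{proof}
Put $T=T_r$. Call a job \emph{big} if $X_j>T$ and \emph{small} otherwise. Let $B$ be the set of big jobs in $J_r$, and let $u=m-|B|$.

\emph{Counting machines.} Stop the optimum after its first $n-r$ jobs. These jobs all start by time $T$, and the least load is exactly $T$. So each big job among them is the last job on its machine, and at most $m-1$ of them are big. By~\eqref{eq:subset}, they include all of $J_r$ and all witnesses. In particular, $u\ge1$. If $j\in B$, then every witness of $j$ that comes up heads is a big job outside $J_r$. Hence $|B|+H_{jr}\le m-1$, that is,
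\begin{equation}\label{eq:machines}
u\ge1+H_{jr}\qquad\text{for all }j\in B.
\end{equation}

\emph{Volume in the optimum.} On the machine of a job $j\in B$, the jobs of $I_r\setminus B$ precede $j$, so their volume is at most $V_{jr}$. On each of the other $u$ machines, these jobs start by time $T$ and are small, so their volume is at most $2T$. Thus
\begin{equation}\label{eq:upper}
\Vol(I_r\setminus B)\le2Tu+\sum_{j\in B}V_{jr}.
\end{equation}

\emph{Volume in our schedule.} After we schedule $J_r$, at least $u$ machines hold no big job. Each has load at least $F_r$. Just before the batch $I_r$, each had load at most $F_{2r}+T$, because its last job (if any) was small and had started by time $F_{2r}$. The increase comes from $I_r\setminus B$, so
\begin{equation}\label{eq:lower}
u\,(F_r-F_{2r}-T)\le\Vol(I_r\setminus B).
\end{equation}

Together, \eqref{eq:upper} and~\eqref{eq:lower} give $F_r-F_{2r}\le3T+\sum_{j\in B}V_{jr}/u$. Now apply~\eqref{eq:machines}, and note that $\xi_j=1$ for all $j\in B$.
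\end{proof}

\subsection{Averaging over the coins}\label{sec:coins}

\begin{lemma}\label{lem:coins}
For every $j\in J_r$ we have $\displaystyle\EE\Big[V_{jr}\cdot\frac{\xi_j}{1+H_{jr}}\Big]\le\frac{\EE V_{jr}}{r}$.
\end{lemma}

\begin{proof}
The value $V_{jr}$ is determined by the path that the optimal tree takes before it starts $j$. By Lemma~\ref{lem:exchange}, this path never reads the coin of $j$ or of a witness of $j$. So $V_{jr}$ is a function of the other coins, and it is independent of $\xi_j/(1+H_{jr})$.

It remains to show that $\EE[\xi_j/(1+H_{jr})]\le1/r$. The witnesses have probabilities at least $p_j$, and lowering these to $p_j$ can only increase the expectation. Then $j$ and its witnesses are $r$ independent, identically distributed coins. Split one unit evenly among those that come up heads, if there are any. The share of $j$ is $\xi_j/(1+H_{jr})$, and by symmetry its expectation is at most $1/r$.
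\end{proof}

\subsection{Putting it all together}\label{sec:sum}

\begin{proof}[Proof of Theorem~\ref{thm:rr}]
Each batch $I_r$ has at most $2rL$ jobs, and we start all of them by time $F_r$. The jobs in no batch are those of rank $1$. There are at most $L$ of these, and each starts by time $\sum_iX_i$. Also, $\sum_rrF_{2r}\le\frac12\sum_rrF_r$. So our starting times satisfy
\[
\EE\sum_jS_j\le LW+2L\sum_rr\,\EE F_r\le LW+4L\sum_rr\,\EE[F_r-F_{2r}].
\]
By Lemmas~\ref{lem:batch} and~\ref{lem:coins},
\[
\sum_rr\,\EE[F_r-F_{2r}]\le3\,\EE\sum_rrT_r+\EE\sum_j\sum_rV_{jr}.
\]
Since $T_r\le T_i$ for $r/2<i\le r$, we have $\sum_rrT_r\le2\sum_{i=1}^nT_i=2\sum_jS_j^*$. Since the batches are disjoint, we have $\sum_rV_{jr}\le S_j^*$. The right-hand side is therefore at most $7\,\opt$. Our expected total completion time is at most $W+LW+28L\,\opt\le28L\,(W+\opt)$.
\end{proof}

\section{Conclusion}

For Bernoulli jobs, a round-robin list is within a factor $O(\log n)$ of the best adaptive policy, and no list does asymptotically better in the worst case. Two questions remain. Can an adaptive policy with a constant ratio be computed in polynomial time? And is a polylogarithmic ratio possible for general distributions? Our argument relies on Lemma~\ref{lem:exchange} and on the fact that a witness that comes up heads is as long as the job it witnesses. We do not know a substitute for either in general.

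\appendix

\section{Rounding the size parameters}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
If $W=0$, every list is optimal, so assume $W>0$. Let $\delta=W/n^2$, and consider the grid of values $2^i\delta$ for $0\le i\le\lceil3\log_2n\rceil$. Its top value is at least $nW$. Let $\hat s_j$ be the smallest grid value that is at least $s_j$. If there is none, call $j$ \emph{huge} and let $\hat s_j$ be the top value. The new instance has sizes $\hat X_j=\hat s_j\xi_j$ with the same coins, and we mark its quantities with hats.

\emph{The optimum grows little.} We have $\hat X_j\le2X_j+\delta$, so $\hat W\le3W$. Run an optimal tree for the original instance on the new one. Lemma~\ref{lem:list} with $c=2$ gives $\widehat{\opt}\le2\,\opt+n^2\delta=2\,\opt+W$.

\emph{A list loses little.} Fix a list, and let $S_j$ and $\hat S_j$ be its starting times on the two instances. If no huge job comes up heads, then $X_j\le\hat X_j$ for all $j$, and Lemma~\ref{lem:list} gives $S_j\le\hat S_j$. Otherwise, let $h$ be a huge job that comes up heads. Since $m\ge2$, some machine does not hold $h$, so every job starts by time $\sum_{i\ne h}X_i$. In both cases,
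\[
\sum_jS_j\le\sum_j\hat S_j+n\sum_{h\text{ huge}}\xi_h\sum_{i\ne h}X_i.
\]
By independence, and because $s_h>nW$, the last term has expectation at most $\sum_{h\text{ huge}}p_h\,nW\le\sum_hp_hs_h=W$.

If the list is $\alpha$-approximate for the new instance, its cost on the original one is therefore
\[
W+\EE\sum_jS_j\le2W+\alpha\,(\hat W+\widehat{\opt})\le2W+\alpha\,(4W+2\,\opt)\le(4\alpha+2)(W+\opt).\qedhere
\]
\end{proof}

\end{document}
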